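\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UW}{\mathrm{UW}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cB}{\overline{B}}

\begin{document}

\title{Two-dimensional approximations of geodesic spaces\\ with tree-like covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
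\maketitle

\begin{abstract}
We prove that the Urysohn $2$-width of a compact geodesic space is at most a universal constant times the Urysohn $1$-width of its universal cover. The constant does not depend on the dimension, the Betti numbers or the fundamental group. It follows that a space whose balls can be mapped to trees with small fibers can itself be mapped to a $2$-complex with small fibers. We also show that the $2$-width of the universal cover controls no width of the base.
\end{abstract}

{\small\noindent\textbf{Keywords---} Urysohn width, metric trees, covering spaces, CAT(0) cube complexes}

\tableofcontents

\section{Introduction}\label{sec:intro}

If a shape looks like a tree around each of its points, how thin must it be as a whole?

Thinness is measured by the \emph{Urysohn $k$-width} $\UW_k(X)$. This is the infimum of the numbers $w$ such that $X$ has a continuous map to a $k$-dimensional simplicial complex with all fibers of diameter at most $w$. Approximating a geodesic space by a single tree is well understood. M\'emoli, Okutan and Wang \cite{MOW} show that the merge tree of a distance function is optimal, in the Gromov--Hausdorff sense, up to a factor of $13$. Once cycles are allowed, their estimate for the Reeb graph loses a factor linear in the first Betti numbers involved. The same loss appears when one tries to assemble local approximations. Guth \cite[Question 5.3]{Guth} asked whether small width of all unit balls bounds some width of the whole space. Balitskiy and Berdnikov \cite{BB} showed that it does not, even if the balls have arbitrarily small $1$-width. For closed manifolds they obtained a bound on $\UW_1$ which is linear in the first mod $2$ Betti number.

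A closely related problem is to pass from the universal cover $\tX$ to $X$. Geometric arguments often bound $\UW_1(\tX)$ first, because loops in $\tX$ can be filled; see \cite{GL,CLL}. Alpert, Balitskiy and Guth \cite{ABG} asked, for $3$-manifolds, whether such a bound descends to $X$. Alpert, Banerjee and Papasoglu \cite{ABP} asked this for all compact geodesic spaces. They proved $\UW_1(X)\le 6\,\UW_1(\tX)$ for Riemannian polyhedra with virtually cyclic fundamental group, extending a result of Katz \cite{Katz}, and $\UW_1(X)\le\UW_1(\tX)$ for surfaces. We know of no earlier bound on a width of $X$, in any fixed degree, in terms of $\UW_1(\tX)$ alone.

In this paper we show that all dependence on the topology of $X$ disappears when the target is given one more dimension. By Theorem \ref{thm:descent}, every compact geodesic space with a universal cover satisfies
\[
\UW_2(X)\le 3\cdot 10^5\;\UW_1(\tX),
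\]
and the constant can be taken to be $54$ if $\pi_1(X)$ is torsion-free. In particular, the $1$-width of the universal cover bounds the codimension two width of a closed manifold of any dimension $n\geq4$. Theorem \ref{thm:local} is the local counterpart: if every ball of radius $20w$ maps to a \emph{tree} with fibers of diameter at most $w$, then $\UW_2(X)\le 10^6w$. So Guth's question has a positive answer for trees, although by \cite{BB} it has a negative one for graphs.

The hypothesis cannot be relaxed by even one dimension. There are examples in \cite{ABG} with $\UW_2(\tX)$ small and $\UW_2(X)$ large. In Theorem \ref{thm:example} we show that $\UW_2(\tX)$ does not control $\UW_l(X)$ for any $l$. Consequently, for each $l\ge2$,
\[
\sup_X\ \frac{\UW_l(X)}{\UW_k(\tX)}<\infty\quad\text{if and only if}\quad k\le 1,
\]
where $X$ ranges over compact Riemannian polyhedra with $0<\UW_k(\tX)<\infty$. We do not treat the case $l=1$, which is the form in which the question was posed in \cite{ABG,ABP}. Remark \ref{rem:two} explains why our method stops at $l=2$.

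The proof replaces $\tX$ by the CAT(0) cube complex dual to all of its small cuts. Hagen and Touikan \cite{HT} showed that such a complex collapses equivariantly onto a tree, but the number of steps depends on the complex. We need a map that moves points by a bounded amount, however large the dimension of the complex is. Theorem \ref{thm:compression} provides such a map into the $2$-skeleton. It can be viewed as a controlled form of the classical passage from cohomological to geometric dimension \cite{EG,Wall}. The main point is to let obstruction cochains take values near hyperplanes, in such a way that every obstruction group vanishes exactly. Then the error does not grow from one skeleton to the next. The homotopy groups that occur are not additive in homology, and we handle them with Hilton's theorem \cite{Hilton} and the simplicial resolutions of Dold and Puppe \cite{DP}.

\section{Cube Complexes of Tree-like Spaces}\label{sec:cubes}

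We use the following form of a condition due to Manning \cite{Manning}.

\begin{definition}[Bottleneck property]
A geodesic space has the \emph{$\Delta$-bottleneck property} if, for every geodesic $\gamma$ and every point $m\in\gamma$, each path joining the endpoints of $\gamma$ meets the closed ball $\cB(m,\Delta)$.
\end{definition}

A space which maps to a tree with small fibers has this property; see Appendix \ref{app:bottleneck}.

In this section $X$ is a compact geodesic space with more than one point, and $Z\to X$ is a connected regular covering with deck group $\Gamma$. We give $Z$ the lifted length metric $d$, which is proper and geodesic. We assume that \textbf{$Z$ has the $1$-bottleneck property}.

Choose a finite subset of $X$, with at least two points, whose open unit balls cover $X$. Let $V\subset Z$ be its preimage. Let $\calG$ be the graph on $V$ in which distinct points are adjacent when their distance is at most $3$. Distances are always measured in $Z$.

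Suppose a path in $Z$ is cut into $n$ arcs of diameter at most $1$. Choosing a point of $V$ at distance less than $1$ from each cut point and each endpoint gives an edge path with at most $n$ edges. We say that it \emph{shadows} the original path. In particular, any $x,y\in V$ are joined by an edge path with at most $\lceil d(x,y)\rceil$ edges.

\begin{definition}[Wall]
Let $h$ be a partition of $V$ into two non-empty \emph{sides}. Let $\partial h$ be the set of endpoints of the edges of $\calG$ that join the two sides. We call $h$ a \emph{wall} if $\diam(\partial h)\le 8$.
\end{definition}

For each $x\in V$, the partition $h_x$ with sides $\{x\}$ and $V\setminus\{x\}$ is a wall. Since $\calG$ is connected, a wall is determined by the edges joining its sides. Hence only finitely many walls $h$ have $\partial h$ meeting a given bounded set. It follows that any two points of $V$ are separated by finitely many walls, that there are finitely many $\Gamma$-orbits of walls, and that walls have finite stabilizers.

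Let $Y$ be the CAT(0) cube complex dual to these walls, and let $\pi:V\to Y$ be the canonical map; see Appendix \ref{app:cubes}. We identify walls with hyperplanes of $Y$, and write $N(h)$ for the carrier of $h$. The main result of this section is the following.

\begin{proposition}[Structure of the dual complex]\label{prop:structure}
\leavevmode
\begin{enumerate}[i)]
\item If $N(h)\cap N(h')\neq\emptyset$, then $\diam(\partial h\cup\partial h')\le 34$.
\item Every carrier is a finite complex. The group $\Gamma$ has finitely many orbits of cubes, and cubes have finite stabilizers.
\item The map $\pi$ is injective, and $\pi(x)\in N(h_x)$ for every $x\in V$.
\end{enumerate}
\end{proposition}

We need one lemma first.

\begin{lemma}\label{lem:side}
Let $h,k$ be walls with $d(\partial h,\partial k)>5$. Then $\partial h$ lies in one side of $k$, and every vertex of $N(h)$ chooses that side.
\end{lemma}

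\begin{proof}
By shadowing a geodesic, we can join any two points of $\partial h$ by an edge path whose vertices are within $5$ of $\partial h$. This path avoids $\partial k$. So $\partial h$ lies in one side of $k$; call the other side $K$. In the same way, $h$ has a side $H$ which is disjoint from $\partial k$.

A point of $H\cap K$ belongs to neither $\partial h$ nor $\partial k$, so all of its neighbors lie in $H\cap K$. Since $\calG$ is connected, $H\cap K=\emptyset$. Given a vertex of $N(h)$, we can reverse its choice on $h$, if necessary, to obtain a vertex that chooses $H$. That vertex cannot choose $K$, and its choice on $k$ is the same as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
i) Suppose that $a\in\partial h$ and $a'\in\partial h'$ satisfy $d(a,a')>34$. Let $m$ be the midpoint of a geodesic from $a$ to $a'$, and let $\Omega$ be the path component of $a$ in $Z\setminus\cB(m,1)$. By the bottleneck property, $a'\notin\Omega$. Let $k$ be the partition of $V$ with sides $V\cap\Omega$ and $V\setminus\Omega$. If an edge $xy$ joins these sides, then a geodesic from $x$ to $y$ meets $\cB(m,1)$. So $\partial k\subset\cB(m,4)$, and $k$ is a wall.

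Both $\partial h$ and $\partial h'$ are at distance greater than $17-8-4=5$ from $\partial k$. By Lemma \ref{lem:side}, the vertices of $N(h)$ choose the side of $k$ containing $a$, and those of $N(h')$ choose the other side. So the two carriers are disjoint.

ii) By i), only finitely many hyperplanes cross the convex subcomplex $N(h)$, so it is finite. Every cube lies in a carrier, so there are finitely many orbits of cubes. By i) again, a cube lies in only finitely many carriers. Its stabilizer permutes these, and is therefore finite.

iii) The wall $h_x$ separates $x$ from every other point, so $\pi$ is injective. Every side which contains $x$ and differs from $\{x\}$ meets $V\setminus\{x\}$. Hence the choice of $\pi(x)$ on $h_x$ can be reversed.
\end{proof}

\section{Compressing a Cube Complex into its 2-Skeleton}\label{sec:compression}

In this section $Y$ is any CAT(0) cube complex with finite carriers. The group $\Gamma$ acts on $Y$ with finite cube stabilizers and finitely many orbits of cubes. Thus $Y$ is locally finite and finite-dimensional. If $\Gamma$ is torsion-free, it acts freely on the set of cubes.

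\medskip
\noindent\textbf{Notation:} For a cube $\tau$ of positive dimension, let
\[
U(\tau):=\bigcup_{h\text{ crosses }\tau}N(h).
\]
For a vertex $v$, let $U(v):=\{v\}$. If $\tau\subset\tau'$, then $U(\tau)\subset U(\tau')$. The finite complex $U(\tau)$ is a union of convex sets containing $\tau$, so it is contractible.

\medskip
We prove two results. The first is the heart of the paper. The second is a linear analogue which allows torsion.

\begin{theorem}[Compression]\label{thm:compression}
Suppose that $\Gamma$ is torsion-free. There is a continuous $\Gamma$-equivariant map $f:Y\to Y^{(2)}$ such that $f(\tau)\subset U(\tau)$ for every cube $\tau$.
\end{theorem}

\begin{proposition}\label{prop:rational}
There is a $\Gamma$-equivariant linear map $b:C_1(Y;\Q)\to C_1(Y;\Q)$ such that $b(z)=z$ for every cycle $z$, and $b(e)$ is a cycle supported in $U(e)$ for every edge $e$.
\end{proposition}

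Both are deduced, at the end of the section, from one vanishing statement.

\begin{definition}[Coefficient system]
A \emph{coefficient system} $M$ consists of an abelian group $M(\tau)$ for each cube $\tau$, functorial homomorphisms $M(\tau)\to M(\tau')$ for $\tau\subset\tau'$, and a compatible action of $\Gamma$. A \emph{$j$-cochain} assigns to each oriented $j$-cube $\tau$ an element $c(\tau)\in M(\tau)$, which changes sign with the orientation. The coboundary $\delta c(\tau)$ is the sum, in $M(\tau)$, of the values of $c$ on the oriented facets of $\tau$. We write $C^*_\Gamma(M)$ for the complex of equivariant cochains and $H^*_\Gamma(M)$ for its cohomology.
\end{definition}

We always assume that either $\Gamma$ is torsion-free, or all systems and maps are $\Q$-linear. In both cases, taking invariants under a finite subgroup of $\Gamma$ is exact. So $M\mapsto C^j_\Gamma(M)$ is an exact functor.

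\begin{definition}[$r$-fold set]
For a finite set $\calS$ of hyperplanes, let $O(\calS)$ be the set of cubes crossed by at least one member of $\calS$. For $r\geq1$, an \emph{$r$-fold set} is a set of the form $O(\calS_1)\cap\dots\cap O(\calS_r)$.
\end{definition}

An $r$-fold set $O$ is finite, and it is also an $(r+1)$-fold set. If $\tau\in O$ and $\tau\subset\tau'$, then $\tau'\in O$. So for an abelian group $G$, the cellular cochains of $Y$ supported on $O$ form a subcomplex $C^*(O;G)$. We denote its cohomology by $H^*(O;G)$.

\begin{lemma}\label{lem:fold}
If $O$ is an $r$-fold set, then $H^j(O;G)=0$ for all $j>r$.
\end{lemma}

\begin{proof}
Let $O=O(\calS)$, and let $F$ be the subcomplex formed by the cubes not in $O$. Each component of $F$ is an intersection of halfspaces, one for each member of $\calS$. So the components of $F$ are convex, and hence contractible. Since $Y$ is contractible as well, $H^j(O;G)=H^j(Y,F;G)=0$ for $j\ge2$.

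Now let $r\ge2$, and write $O=O'\cap O''$ with $O'=\bigcap_{i<r}O(\calS_i)$ and $O''=O(\calS_r)$. The union $O'\cup O''=\bigcap_{i<r}O(\calS_i\cup\calS_r)$ is an $(r-1)$-fold set. The claim follows by induction from the Mayer--Vietoris sequence
\[
H^{j-1}(O'\cup O'';G)\to H^j(O;G)\to H^j(O';G)\oplus H^j(O'';G).\qedhere
\]
\end{proof}

\begin{definition}[Elementary system]
Let $I$ be a $\Gamma$-set with finite stabilizers. Suppose we are given, equivariantly in $i\in I$, an $r$-fold set $O_i$ and an abelian group $G_i$. The system
\[
M(\tau)=\bigoplus_{i:\ \tau\in O_i}G_i,
\]
with inclusions of summands as structure maps, is called \emph{$r$-elementary}.
\end{definition}

\begin{lemma}[Vanishing]\label{lem:vanishing}
Suppose there is an exact sequence of coefficient systems $\dots\to M_1\to M_0\to M\to0$ in which every $M_q$ is $r$-elementary. Then $H^j_\Gamma(M)=0$ for all $j>r$.
\end{lemma}

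\begin{proof}
First let $M$ itself be $r$-elementary. There are finitely many orbits of cubes, so an equivariant cochain has non-zero components in only finitely many orbits of $I$. Conversely, a given cube lies in $gO_i$ for only finitely many $g\in\Gamma$. So the translates of a $\Gamma_i$-invariant cochain on $O_i$ add up to an equivariant cochain, where $\Gamma_i$ is the stabilizer of $i$. Therefore
\[
C^*_\Gamma(M)\cong\bigoplus_{i\in I/\Gamma}C^*(O_i;G_i)^{\Gamma_i},
\]
and Lemma \ref{lem:fold} applies.

In general, let $M'_q$ be the kernel of the map leaving $M_q$. For $j>r$, the long exact sequences give injections
\[
H^j_\Gamma(M)\hookrightarrow H^{j+1}_\Gamma(M'_0)\hookrightarrow H^{j+2}_\Gamma(M'_1)\hookrightarrow\cdots.
\]
These groups vanish as soon as the degree exceeds $\dim Y$.
\end{proof}

The complexes $U(\tau)$ give rise to elementary systems for the following reason. For a cube $\sigma$ of positive dimension, let $\calS(\sigma)$ be the finite set of hyperplanes whose carriers contain $\sigma$. Then
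\begin{equation}\label{eq:duality}
\sigma\subset U(\tau)\quad\Longleftrightarrow\quad\tau\in O(\calS(\sigma)).
\end{equation}
In particular, for each $j\ge1$ the system of cellular chain groups $\tau\mapsto C_j(U(\tau))$ is $1$-elementary, with $I$ the set of $j$-cubes.

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Let $M(\tau)$ be the space of rational $1$-cycles in $U(\tau)$. Since $U(\tau)$ is contractible, the sequence
\[
\dots\to C_3(U(\tau);\Q)\to C_2(U(\tau);\Q)\to M(\tau)\to0
\]
is exact. By Lemma \ref{lem:vanishing}, $H^2_\Gamma(M)=0$. The equivariant $2$-cochain $\tau\mapsto\partial\tau\in M(\tau)$ is a cocycle, so it equals $\delta b$ for some $b\in C^1_\Gamma(M)$. Extend $b$ linearly. Then $b(\partial\tau)=\partial\tau$ for every square $\tau$, and such boundaries span the $1$-cycles of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compression}]
Let $E(\tau)$ be the $2$-skeleton of $U(\tau)$. It is simply connected, so for $m\ge2$ the groups $\pi_m(E(\tau))$ need no base points. They form a coefficient system $\pi_mE$.

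\medskip
\noindent\textbf{Claim:} $H^j_\Gamma(\pi_mE)=0$ for all $j\ge m\geq 2$.

\smallskip
Let $A(\tau):=H_2(E(\tau);\Z)$, which is the group of $2$-cycles of $U(\tau)$. By Lemma \ref{lem:hilton}, $\pi_m(E(\tau))\cong\Phi_m(A(\tau))$ naturally in $\tau$, where $\Phi_m$ is a functor on finitely generated free abelian groups. The complex
\[
\dots\to C_4(U(\tau);\Z)\to C_3(U(\tau);\Z)
\]
is a free resolution of the free abelian group $A(\tau)$. So its augmentation to $A(\tau)$ is a chain homotopy equivalence. Under the Dold--Kan correspondence it becomes a simplicial abelian group $K_\bullet(\tau)$, with
\[
K_q(\tau)=\bigoplus_{[q]\twoheadrightarrow[p]}C_{p+3}(U(\tau);\Z).
\]
The augmentation from $K_\bullet(\tau)$ to the constant simplicial group $A(\tau)$ is a simplicial homotopy equivalence \cite[Theorem 8.4.1]{Weibel}. Every functor, applied degreewise, preserves simplicial homotopies. Taking alternating sums of face maps, we obtain an exact sequence
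\begin{equation}\label{eq:resolution}
\dots\to\Phi_m(K_1(\tau))\to\Phi_m(K_0(\tau))\to\Phi_m(A(\tau))\to0.
\end{equation}
The homotopy inverses need not be natural, but the maps in \eqref{eq:resolution} are natural in $\tau$ and commute with $\Gamma$. So \eqref{eq:resolution} is an exact sequence of coefficient systems.

Orient the cubes of $Y$ invariantly. Call a pair consisting of a surjection $[q]\twoheadrightarrow[p]$ and a $(p+3)$-cube $\sigma$ a \emph{label}. The group $K_q(\tau)$ has as a basis the labels with $\sigma\subset U(\tau)$. By Lemma \ref{lem:hilton},
\[
\Phi_m(K_q(\tau))=\bigoplus_J\Phi_{m,J},
\]
where $J$ runs over the subsets of this basis with $1\le|J|\le m-1$. The structure maps are inclusions of summands. By \eqref{eq:duality}, a set $J$ of labels occurs in this sum exactly when $\tau\in O(\calS(\sigma))$ for every cube $\sigma$ appearing in $J$. This condition defines an $(m-1)$-fold set, and the stabilizer of $J$ in $\Gamma$ is finite. So each system $\Phi_m(K_q)$ is $(m-1)$-elementary, and the claim follows from Lemma \ref{lem:vanishing}.

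\medskip
We now construct $f$ by obstruction theory, starting with the identity on $Y^{(2)}$. Suppose that $f$ is defined and equivariant on $Y^{(m)}$, where $m\ge2$, and that $f(\tau)\subset E(\tau)$ for all cubes $\tau$ of dimension at most $m$. For an oriented $(m+1)$-cube $\tau$, let
\[
c(\tau):=[f|_{\partial\tau}]\in\pi_m(E(\tau)).
\]
The equivariant cochain $c$ is a cocycle. Indeed, if $\rho$ is an $(m+2)$-cube, then the image of $c|_\rho$ in $\pi_m(E(\rho))$ is the ordinary obstruction cocycle of the map $f:\rho^{(m)}\to E(\rho)$.

By the claim, $c=\delta a$ for some $a\in C^m_\Gamma(\pi_mE)$. In each orbit of $m$-cubes choose one cube $\tau$. Change $f|_\tau:\tau\to E(\tau)$ by the class $-a(\tau)$, keeping it fixed on $\partial\tau$, and transport the change by $\Gamma$. The obstruction cocycle of the new map is zero. So the new map extends over one $(m+1)$-cube $\tau$ in each orbit, with values in $E(\tau)$, and then equivariantly over $Y^{(m+1)}$. The process ends when we reach $\dim Y$.
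\end{proof}

\begin{remark}\label{rem:two}
The proof works because a Whitehead product of $r$ two-spheres lies in $\pi_{r+1}$. It therefore contributes to obstructions only in degrees where the cohomology of $r$-fold sets vanishes. For maps to the $1$-skeleton, all iterated commutators lie in $\pi_1$ and contribute in degree $2$. Already $H^2(O(\{h\})\cap O(\{k\});\Z)$ is non-zero when $h$ and $k$ cross.
\end{remark}

\section{Quotients of Tree-like Spaces}\label{sec:quotients}

We return to the setting of Section \ref{sec:cubes}, so that $Z$ has the $1$-bottleneck property. Theorem \ref{thm:compression} needs a torsion-free group. The following result will allow us to divide out the torsion at a bounded cost.

\begin{theorem}[Quotients]\label{thm:quotient}
Let $\Lambda\le\Gamma$ be a subgroup with $\Hom(\Lambda,\Q)=0$. Then $Z/\Lambda$ has the $5440$-bottleneck property.
\end{theorem}

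We first transfer Proposition \ref{prop:rational} from $Y$ to the graph $\calG$.

\begin{lemma}\label{lem:normalform}
There is a $\Gamma$-equivariant linear map $q:C_1(\calG;\Q)\to C_1(\calG;\Q)$ such that
\begin{enumerate}[i)]
\item $\partial q=\partial$, and $q(z)=0$ for every cycle $z$;
\item for every edge $e=xy$, the chain $q(e)$ is supported in $\cB(x,136)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All chains are rational. For $x\in V$ let $\phi(x):=\pi(x)$. For an oriented edge $xy$ of $\calG$, let $\phi(xy)$ be the average of the shortest edge paths from $\pi(x)$ to $\pi(y)$ in $Y$. Then $\partial\phi=\phi\partial$.

For $x,y\in V$, let $P(x,y)$ be the average of the edge paths from $x$ to $y$ in $\calG$ with the least number of edges. Extend $P$ bilinearly to $0$-chains. For a vertex $v$ of $Y$, let
\[
L(v):=\bigcup_{h:\ v\in N(h)}\partial h.
\]
By Proposition \ref{prop:structure}, this is a finite non-empty set of diameter at most $34$. Let $\psi(v)$ be the average of its points, regarded as a $0$-chain of $\calG$. For an oriented edge $vv'$ of $Y$, let $\psi(vv'):=P(\psi(v),\psi(v'))$. Then $\partial\psi=\psi\partial$.

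Finally let $s(x):=P(x,\psi\phi(x))$ for $x\in V$, extended linearly, so that $\partial s(x)=\psi\phi(x)-x$. All these maps are equivariant. With $b$ as in Proposition \ref{prop:rational}, define
\[
q:=\psi\circ(\mathrm{id}-b)\circ\phi-s\circ\partial.
\]
Since $b$ takes values in cycles and fixes cycles, i) holds.

For ii), every edge in $\phi(xy)$ is dual to a wall $h$ which separates $x$ from $y$, and then $x\in\partial h$. So $(\mathrm{id}-b)\phi(xy)$ is supported in carriers of walls $h$ with $x\in\partial h$. For each vertex $v$ of such a carrier, $L(v)\subset\cB(x,34)$. The paths which $\psi$ assigns to an edge of such a carrier thus have endpoints in $\cB(x,34)$ and at most $68$ edges. They stay within $34+3\cdot34=136$ of $x$. Since $x\in L(\pi(x))$ and $y\in L(\pi(y))$, the chains $s(x)$ and $s(y)$ also lie in $\cB(x,136)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
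Let $c:=272$, and suppose that $Z/\Lambda$ does not have the $20c$-bottleneck property. Lemma \ref{lem:winding} gives a loop $\alpha$ in $Z/\Lambda$, and a continuous map $\theta:N\to\R/\Z$ on its closed $c$-neighborhood. This map has degree $1$ on $\alpha$, and its values at points within $c$ of each other differ by at most $1/10$. Pull $\theta$ back to the preimage $N'\subset Z$ of $N$.

Define a $\Lambda$-invariant real $1$-cochain $\omega$ on $\calG$ as follows. If $x,y\in N'$, let $\omega(xy)$ be the representative of $\theta(y)-\theta(x)$ in $[-1/10,1/10]$. On all other edges let $\omega=0$. On a subset of $N'$ of diameter at most $c$, the map $\theta$ has a real lift with values in an interval of length $1/5$. So $\omega$ vanishes on every cycle supported in such a subset.

Lift $\alpha$ to $Z$, and shadow the lift by an edge path $\beta$ from a point $x_0\in V$ to a translate $\lambda_0x_0$, with $\lambda_0\in\Lambda$. The sum of $\omega$ along $\beta$ is the degree of $\theta$ on $\alpha$, so $\omega(\beta)=1$. For each edge $e=xy$ of $\beta$, the cycle $e-q(e)$ is supported in $\cB(x,136)$. This ball lies in $N'$ and has diameter at most $c$. Hence $\omega(q(\beta))=\omega(\beta)=1$.

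For $\lambda\in\Lambda$, let $\beta_\lambda$ be any edge path from $x_0$ to $\lambda x_0$. Since $q$ vanishes on cycles, $\omega(q(\beta_\lambda))$ depends only on $\lambda$. By invariance, $\lambda\mapsto\omega(q(\beta_\lambda))$ is a homomorphism $\Lambda\to\R$. It takes the value $1$ at $\lambda_0$. Composing it with a $\Q$-linear retraction $\R\to\Q$ contradicts $\Hom(\Lambda,\Q)=0$.
\end{proof}

\section{Urysohn Width of the Base Space}\label{sec:descent}

In this section $X$ is a compact geodesic space. We prove the two theorems announced in the introduction.

\begin{theorem}[Descent]\label{thm:descent}
Let $Z\to X$ be a connected regular covering such that $Z$ has the $\Delta$-bottleneck property, where $\Delta>0$. Then
\[
\UW_2(X)\le 2\cdot10^5\,\Delta,
\]
and $\UW_2(X)\le36\Delta$ if the deck group is torsion-free. In particular, if $X$ has a simply connected covering space $\tX$, then
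\[
\UW_2(X)\le3\cdot10^5\;\UW_1(\tX),
\]
and $\UW_2(X)\le54\,\UW_1(\tX)$ if $\pi_1(X)$ is torsion-free.
\end{theorem}

\begin{theorem}[Local to global]\label{thm:local}
Let $w>0$. Suppose that every closed ball of radius $20w$ in $X$ has a continuous map to a metric tree with all fibers of diameter at most $w$. Then $\UW_2(X)\le10^6\,w$.
\end{theorem}

Theorem \ref{thm:descent} also applies under a filling condition of the kind studied by Gromov and Lawson \cite{GL}.

\begin{corollary}
Let $r>0$. If every loop in $\tX$ is null-homologous in its closed $r$-neighborhood, then $\UW_2(X)\le4\cdot10^6\,r$.
\end{corollary}

\begin{proof}
The loop produced by Lemma \ref{lem:winding} with $c=r$ is not null-homologous in its closed $r$-neighborhood. So $\tX$ has the $20r$-bottleneck property.
\end{proof}

The proofs of the theorems come after a lemma, which constructs the covering needed for Theorem \ref{thm:local}.

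\begin{lemma}\label{lem:localcover}
Under the hypothesis of Theorem \ref{thm:local} with $w=1$, the space $X$ has a connected regular covering with the $4$-bottleneck property.
\end{lemma}

\begin{proof}
Call a loop \emph{small} if it lies in an open ball of radius $5$. The small loops, joined to the base point by arbitrary paths, generate a normal subgroup of $\pi_1(X)$. There is a regular covering $Z\to X$ corresponding to this subgroup \cite[Section 2.5]{Spanier}. Small loops lift to small loops, and these generate $\pi_1(Z)$ in the same sense. Let $m\in X$, and let $u:\cB(m,20)\to T$ be a map to a metric tree with fibers of diameter at most $1$.

\medskip
\noindent\textbf{Claim:} Every loop in $\cB(m,20)$ lifts to a loop in $Z$.

\smallskip
By compactness there is $\eta>0$ such that $d_T(u(x),u(y))\le\eta$ implies $d(x,y)\le2$. Cut the loop at points $x_0,x_1,\dots,x_n=x_0$ into arcs of diameter at most $1$, so that the points $t_i:=u(x_i)$ satisfy $d_T(t_i,t_{i+1})\le\eta$. Up to small loops, we may replace each arc by a geodesic. If $n\ge2$, choose $0<i<n$ with $t_i$ farthest from $t_0$. The four-point condition in $T$ gives
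\[
d_T(t_{i-1},t_{i+1})+d_T(t_0,t_i)\le\eta+\max\{d_T(t_0,t_{i-1}),\,d_T(t_0,t_{i+1})\},
\]
and so $d_T(t_{i-1},t_{i+1})\le\eta$. A geodesic triangle on $x_{i-1},x_i,x_{i+1}$ has sides of length at most $2$, so it is small. We can therefore delete $x_i$ and continue until the loop is trivial. This proves the claim.

\medskip
By the claim, for each lift $\tilde m$ of $m$, the open ball $B(\tilde m,20)$ projects homeomorphically onto $B(m,20)$. The pullback of $u$ to $D:=B(\tilde m,19)$, again denoted by $u$, has fibers of diameter at most $1$ in $Z$.

Let $\gamma$ be a unit speed geodesic in $Z$ with $\gamma(0)=\tilde m$. Suppose that a path $\gamma'$ joins its endpoints and avoids $\cB(\tilde m,4)$. The compact connected sets $u(\gamma[-4,-1])$ and $u(\gamma[1,4])$ are disjoint, so some point $t\in T$ separates them. The fiber $S:=u^{-1}(t)\subset D$ meets $\gamma[-1,1]$, so it is a compact subset of $\cB(\tilde m,2)$.

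Let $\chi:D\setminus S\to\Z/2$ be the locally constant function which equals $1$ exactly over the component of $T\setminus\{t\}$ containing $u(\gamma(4))$. Glue the trivial double covers of $D$ and $Z\setminus S$ using $\chi$. Every small loop in $Z$ lies in $D$ or in $Z\setminus S$, so the resulting double cover of $Z$ has trivial monodromy. But its monodromy along the loop formed by $\gamma$ and $\gamma'$ is $\chi(\gamma(-4))+\chi(\gamma(4))=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
We may assume that $X$ is not a point and, after rescaling, that $\Delta=1$. We use the notation of Section \ref{sec:cubes}.

Assume first that $\Gamma$ is torsion-free. Let $\mathcal N$ be the nerve of the cover of $Z$ by the open unit balls centered at $V$. An invariant partition of unity gives an equivariant map $\kappa:Z\to\mathcal N$. It sends $z$ into the simplex $\sigma_z:=\{x\in V:d(x,z)<1\}$.

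For a simplex $\sigma$ of $\mathcal N$, let $Y_\sigma$ be the smallest convex subcomplex of $Y$ containing $\pi(\sigma)$. These complexes are contractible and increase with $\sigma$, and $\Gamma$ acts freely on the simplices of $\mathcal N$. By induction over skeleta, $\pi$ extends to an equivariant map $\varphi:\mathcal N\to Y$ with $\varphi(\sigma)\subset Y_\sigma$. Let $f$ be given by Theorem \ref{thm:compression}, and put
\[
F:=f\circ\varphi\circ\kappa:Z\to Y^{(2)}.
\]

We check that for each $z\in Z$ there is a wall $h$ with $F(z)\in N(h)$ and $d(z,\partial h)<1$. If $\sigma_z=\{x\}$, then $F(z)=\pi(x)$ and we take $h=h_x$. Otherwise $Y_{\sigma_z}$ is not a point, so $\varphi\kappa(z)$ lies in a cube $\tau\subset Y_{\sigma_z}$ of positive dimension. Then $F(z)\in N(h)$ for some $h$ crossing $\tau$. This wall separates two points of $\sigma_z$. They are adjacent in $\calG$, so both belong to $\partial h$.

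By Proposition \ref{prop:structure} i), it follows that $F(z)=F(z')$ implies $d(z,z')\le36$. The map $F$ descends to a map from $X$ to the finite $2$-complex $Y^{(2)}/\Gamma$, which can be triangulated. Each fiber of this map is the projection of a fiber of $F$. Hence $\UW_2(X)\le36$.

For general $\Gamma$, let $\Lambda$ be the subgroup generated by all subgroups $K\le\Gamma$ with $\Hom(K,\Q)=0$. Then $\Lambda$ is normal and $\Hom(\Lambda,\Q)=0$. If $g^n\in\Lambda$ for some $n\geq1$, then $\Hom(\langle\Lambda,g\rangle,\Q)=0$, and so $g\in\Lambda$. Thus the deck group $\Gamma/\Lambda$ of the regular covering $Z/\Lambda\to X$ is torsion-free. By Theorem \ref{thm:quotient} and the first case,
\[
\UW_2(X)\le36\cdot5440<2\cdot10^5.
\]

Finally, let $w>\UW_1(\tX)$. There is a map from $\tX$ to a graph with fibers of diameter at most $w$. Since $\tX$ is simply connected, it lifts to a map to a tree, whose fibers are no larger. By Lemma \ref{lem:tree}, $\tX$ has the $\frac32w$-bottleneck property. This gives the last two inequalities.
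\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Rescale so that $w=1$. Apply Theorem \ref{thm:descent} to the covering given by Lemma \ref{lem:localcover}.
\end{proof}

\section{Universal Covers of Small 2-Width}\label{sec:example}

In this section we show that Theorem \ref{thm:descent} has no analogue for $\UW_2(\tX)$, however many dimensions we give up. The construction develops the example of Alpert, Balitskiy and Guth \cite{ABG}, in which a deck transformation exchanges two dual skeleta. It is also related to the local joins of \cite{BB}. We let a cyclic group permute many skeleta, and use a Borsuk--Ulam theorem for the lower bound.

\begin{theorem}[Failure of descent]\label{thm:example}
Let $p$ be an odd prime and $D>0$. There is a compact Riemannian polyhedron $X$ of dimension $3p-2$, with $\pi_1(X)\cong\Z/p$, such that
\[
\UW_2(\tX)\le1\qquad\text{and}\qquad\UW_{2p-2}(X)\ge D.
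\]
\end{theorem}

Put $n:=3p-2$, which is odd. Let $\Sigma$ be a PL $n$-sphere with a free simplicial action of $G:=\Z/p$, for instance a join of $(n+1)/2$ polygons. Give $\Sigma$ an invariant piecewise flat metric, scaled so that every non-trivial element of $G$ moves every point by more than $3D$. The proof of the theorem rests on the following lemma.

\begin{lemma}\label{lem:skeleton}
There is a closed subpolyhedron $A\subset\Sigma$ of codimension $3$ such that $\bigcap_{g\in G}gA=\emptyset$, and $\Sigma\setminus A$ has a continuous map to a $2$-complex with fibers of diameter at most $1/2$.
\end{lemma}

\begin{proof}
Let $A$ be the $(n-3)$-skeleton of a fine triangulation. Its complement retracts onto the dual $2$-skeleton, each point staying in its simplex. So the fibers can be made to have diameter at most $1/4$. The bound $1/2$ still holds after we move $A$ by a PL homeomorphism which displaces points by less than $1/8$.

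Cover $\Sigma/G$ by finitely many compact sets, each inside an evenly covered open PL chart. Over such a chart, $A$ determines $p$ polyhedra of codimension at least $3$ in the chart. They can be moved independently, by small PL isotopies of $\Sigma$ supported in the different sheets. Since $3p>n$, general position makes their common intersection miss the given compact set. This condition survives sufficiently small later moves, so we can treat the compact sets one at a time. In the end, no $G$-orbit is contained in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $A':=\bigcup_g gA$. Choose an invariant subdivision of $\Sigma$, of mesh at most $1/20$, in which $A'$ is a full subcomplex. Let $u:\Sigma\to[0,1]$ be affine on simplices, equal to $0$ on the vertices in $A'$ and to $1$ on the other vertices. For a small $t>0$, let $\tX:=\{u\ge t\}$, with its intrinsic metric, and let $X:=\tX/G$. The space $\tX$ is a deformation retract of $\Sigma\setminus A'$. This complement is simply connected because $A'$ has codimension $3$. So $\tX$ is the universal cover of $X$.

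Each point of $\tX$ is joined to a vertex outside $A'$ by a segment in $\tX$ of length at most $1/20$. Any two such vertices are joined by a path in $\Sigma\setminus A'$ whose length exceeds their distance by at most $1/10$. If $t$ is small, these finitely many paths lie in $\tX$. The intrinsic distance of $\tX$ then exceeds the distance of $\Sigma$ by at most $3/10$. By Lemma \ref{lem:skeleton}, $\UW_2(\tX)\le1$.

Choose $\eta>0$ so that the open $\eta$-neighborhoods of the $p$ sets $gA$ have no common point. If $t$ is small, they cover $\{u<2t\}$. An invariant partition of unity then gives an equivariant map from $\{u<2t\}$ to the boundary $\partial\Delta^{p-1}$ of the simplex with vertex set $G$. The action of $G$ on $\partial\Delta^{p-1}$ is free because $p$ is prime.

Suppose that $\UW_{2p-2}(X)<D$. Then $X$ has a finite open cover of multiplicity at most $2p-1$ by sets of diameter less than $D$. The preimage of each set splits into $p$ disjoint open sets which $G$ permutes freely. The nerve $K$ of this lifted cover is a free $G$-complex of dimension at most $2p-2$, and there is an equivariant map $\tX\to K$.

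The open sets $\{u>t\}$ and $\{u<2t\}$ cover $\Sigma$. So the two maps combine into an equivariant map from $\Sigma$ to the join $K*\partial\Delta^{p-1}$. This join is a free $G$-complex of dimension at most $(2p-2)+(p-2)+1=n-1$. By Dold's theorem \cite{Dold}, there is no equivariant map from an $(n-1)$-connected $G$-space to a free $G$-complex of dimension at most $n-1$. This is a contradiction.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Bottleneck Property}\label{app:bottleneck}

The first lemma is well known. The second is a version of the argument by which Gromov and Lawson \cite[Section 10]{GL} pass from fillings of loops to widths.

\begin{lemma}\label{lem:tree}
If a geodesic space has a continuous map $u$ to a tree with fibers of diameter at most $w$, then it has the $\frac32w$-bottleneck property.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic from $x$ to $y$, let $m\in\gamma$, and let $\gamma'$ be a path from $x$ to $y$. Let $t$ be the median of $u(x)$, $u(y)$ and $u(m)$. The geodesic $\gamma$ meets the fiber $u^{-1}(t)$ both between $x$ and $m$ and between $m$ and $y$. So $m$ is within $w/2$ of this fiber. The path $\gamma'$ meets the same fiber.
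\end{proof}

\begin{lemma}\label{lem:winding}
Let $c>0$, and suppose that a geodesic space does not have the $20c$-bottleneck property. Then it contains a loop $\alpha$ whose closed $c$-neighborhood $N$ has a continuous map $\theta:N\to\R/\Z$ with the following properties. The degree of $\theta$ on $\alpha$ is $1$, and the values of $\theta$ at points within $c$ of each other differ by at most $1/10$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed geodesic from $x$ to $y$ with $\gamma(0)=m$, and let $\gamma'$ be a path from $y$ to $x$ which avoids $\cB(m,20c)$. Let $\alpha$ be their concatenation. The function $v(z):=d(x,z)-d(x,m)$ is $1$-Lipschitz and satisfies $v(\gamma(s))=s$. If $z\in N$ and $d(z,m)\le19c$, then $z$ is within $c$ of $\gamma$, and so $|v(z)|\ge d(z,m)-2c$.

Let $\bar v$ be the truncation of $v$ to $[-5c,5c]$, and define
\[
\theta(z):=\begin{cases}\bar v(z)/10c \bmod 1&\text{if }d(z,m)\le19c,\\ 1/2 \bmod 1&\text{if }d(z,m)\ge7c.\end{cases}
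\]
The two formulas agree where both apply. Any two points of $N$ within $c$ of each other are covered by a single formula, which gives continuity and the bound $1/10$. Along $\alpha$, the map $\theta$ winds once on $\gamma[-5c,5c]$ and is constant elsewhere.
\end{proof}

\subsection{Walls and Cube Complexes}\label{app:cubes}

We recall Sageev's construction \cite{Sageev}, in the form given in \cite{CN,Nica}. Let $V$ be a set with a family of walls, that is, partitions into two non-empty sides. Assume that any two points are separated by finitely many walls. A point $x\in V$ determines a choice $\pi(x)$ of one side of each wall, namely the side containing $x$.

The vertices of the dual complex $Y$ are the choices of pairwise intersecting sides which differ from some $\pi(x)$ on finitely many walls. Two vertices are adjacent if they differ on exactly one wall, and a cube is filled in whenever its $1$-skeleton is present. Then $Y$ is a CAT(0) cube complex, and its hyperplanes correspond bijectively to the walls. A group permuting the walls acts on $Y$, and $\pi$ is equivariant.

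We use the following standard facts. The \emph{carrier} $N(h)$ of a hyperplane $h$ is the union of the closed cubes crossed by $h$. Its vertices are those whose choice on $h$ can be reversed. The cubes not crossed by $h$ form two subcomplexes, the \emph{halfspaces} of $h$. Carriers and halfspaces are convex. A shortest edge path crosses exactly the hyperplanes that separate its endpoints. The smallest convex subcomplex containing a set of vertices is crossed exactly by the hyperplanes that separate two of these vertices.

\subsection{Homotopy Groups of Wedges of 2-Spheres}\label{app:hilton}

\begin{lemma}\label{lem:hilton}
For each $m\ge2$ there is a functor $\Phi_m$ from finitely generated free abelian groups to abelian groups with the following properties.
\begin{enumerate}[i)]
\item For finite simply connected complexes $E$ of dimension at most $2$, there is a natural isomorphism $\pi_m(E)\cong\Phi_m(H_2(E;\Z))$.
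\item For finite sets $S$, there is a decomposition
\[
\Phi_m(\Z^S)=\bigoplus_{J\subset S,\ 1\le|J|\le m-1}\Phi_{m,J},
\]
in which $\Phi_{m,J}$ depends only on $J$. It is natural with respect to injections of finite sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Each such $E$ is homotopy equivalent to a finite wedge of $2$-spheres. By the Hurewicz theorem, homotopy classes of maps between such complexes correspond bijectively to homomorphisms of $H_2$. So $H_2$ is an equivalence from their homotopy category to the category of finitely generated free abelian groups. Let $\Phi_m$ be the composition of an inverse equivalence with $\pi_m$. This gives i).

For $J\subset S$, the coordinate projection onto $\Z^J$ induces an idempotent $e_J$ of $\Phi_m(\Z^S)$, and $e_Je_{J'}=e_{J\cap J'}$. M\"obius inversion turns these into orthogonal idempotents. They give the usual decomposition into cross effects, $\Phi_m(\Z^S)=\bigoplus_{J\subset S}\Phi_{m,J}$, in which the image of $e_J$ is $\bigoplus_{J'\subset J}\Phi_{m,J'}$. This decomposition is natural for injections, and $\Phi_{m,\emptyset}=0$.

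Hilton's theorem \cite{Hilton} states that $\pi_m$ of a finite wedge of $2$-spheres is a direct sum of groups $\pi_m(S^{r+1})$, one for each basic Whitehead product of weight $r$, embedded by composition with that product. The summands with $r\ge m$ are zero, and a product of weight $r$ involves at most $r$ of the spheres. So $\Phi_m(\Z^S)$ is generated by the images of the $e_J$ with $|J|\le m-1$. Hence $\Phi_{m,J}=0$ for $|J|\ge m$.
\end{proof}

\end{document}
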